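\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ps}{p^{\ast}}
\newcommand{\Dsp}{\mathcal{D}^{\vec{s},\vec{p}}(\mathbb{R}^n)}

\title[Anisotropic fractional Sobolev minimizers]{A short proof of the existence of Sobolev minimizers for the nonlocal anisotropic $p$-Laplacian of mixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chaker, Kim and Weidner proved a robust Sobolev inequality for the nonlocal anisotropic $p$-Laplacian of mixed order and showed that the associated variational problem has a minimizer. We derive both theorems from one elementary lemma on the density of superlevel sets in rectangles. The argument needs no maximal functions, cutoff functions or limit measures. It also removes the hypothesis that every exponent of integrability lies below the critical exponent.
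\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $s_1,\dots,s_n\in(0,1)$ and $p_1,\dots,p_n>1$, and write $\Delta^i_hu(x)=u(x+he_i)-u(x)$. This note concerns the operator
\begin{equation}\label{eq:operator}
\sum_{i=1}^n(-\partial_{ii})^{s_i}_{p_i}u(x)=-\sum_{i=1}^n s_i(1-s_i)\int_{\R}\frac{|\Delta^i_hu(x)|^{p_i-2}\Delta^i_hu(x)}{|h|^{1+s_ip_i}}\dd h,
\end{equation}
in which each coordinate direction has its own order and its own growth. Chaker, Kim and Weidner \cite{CKW} proved that its Sobolev quotient has a minimizer by developing a version of Lions' concentration-compactness principle \cite{Lions} for it. Our purpose is to give a simpler proof.

The proof rests on one observation. If no superlevel set of a function fills more than half of a rectangle of the appropriate shape, then the critical norm of the function is controlled by its energy. For large rectangles the hypothesis is automatic, and we get the Sobolev inequality. For small rectangles the conclusion fails along a minimizing sequence. Hence some rectangle is more than half full, and this tells us how to rescale the sequence so that it has a nonzero limit.

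To state the results, let
\[
\bar s=\Big(\frac1n\sum_{i=1}^n\frac1{s_i}\Big)^{-1},\qquad
\overline{sp}=\Big(\frac1n\sum_{i=1}^n\frac1{s_ip_i}\Big)^{-1},\qquad
\ps=\frac{n\,\overline{sp}/\bar s}{n-\overline{sp}}.
\]
The following condition is in force throughout.

\begin{assumption}\label{ass}
The exponents satisfy $\overline{sp}<n$.
\end{assumption}

In \cite{CKW} it is also assumed that $p_{\max}:=\max_ip_i<\ps$. We do not need this. For example, we allow $n=3$, $s_1=s_2=s_3=1/2$ and $(p_1,p_2,p_3)=(2,2,8)$, where $\ps=24/5$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and set
\[
[u]_i=\Big(s_i(1-s_i)\int_{\R}\frac{\|\Delta^i_hu\|_{p_i}^{p_i}}{|h|^{1+s_ip_i}}\dd h\Big)^{1/p_i},\qquad
E(u)=\sum_{i=1}^n\frac1{p_i}[u]_i^{p_i}.
\]
The seminorm $[u]_i$ is denoted by $\|D^{s_i}_{p_i}u\|_{L^{p_i}(\R^n)}$ in \cite{CKW}. The space $\Dsp$ consists of all $u\in L^{\ps}(\R^n)$ for which $\|u\|_{\Dsp}:=\sum_i[u]_i$ is finite. The first result is \cite[Theorem 1.1]{CKW} with an explicit constant. As there, the constant does not degenerate when $s_i\nearrow1$.

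\begin{theorem}\label{thm:sobolev}
Suppose that Assumption \ref{ass} holds and that $0<s_0\le\min_is_i$. Then
\[
\|u\|_{\ps}\le\frac{4^{\ps+2}\,n}{s_0}\,\|u\|_{\Dsp}\qquad\text{for all }u\in\Dsp.
\]
\end{theorem}

The main result contains \cite[Theorem 1.2]{CKW}.

\begin{theorem}\label{thm:existence}
Under Assumption \ref{ass}, the infimum
\begin{equation}\label{eq:S}
S=\inf\big\{E(u):u\in\Dsp,\ \|u\|_{\ps}=1\big\}
\end{equation}
is attained by a nonnegative function.
\end{theorem}

In fact, every minimizing sequence is precompact up to translations and dilations; see Theorem \ref{thm:compact}. We also recover \cite[Corollary 1.3]{CKW}.

\begin{corollary}\label{cor:equation}
Under Assumption \ref{ass}, the equation
\begin{equation}\label{eq:critical}
\sum_{i=1}^n(-\partial_{ii})^{s_i}_{p_i}u=|u|^{\ps-2}u\quad\text{in }\R^n
\end{equation}
has a nonnegative weak solution $u\in\Dsp\setminus\{0\}$.
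\end{corollary}

Let us compare our argument with earlier ones. For the local anisotropic $p$-Laplacian, minimizers were found by El Hamidi and Rakotoson \cite{EHR} when $p_{\max}<\ps$, and V\'etois \cite{Vet} solved the critical equation when $p_{\max}=\ps$. For \eqref{eq:operator}, the only existence proof we know is that of \cite{CKW}. It obtains the Sobolev inequality from the maximal and sharp maximal theorems on a doubling space. It then estimates nonlocal gradients of cutoff functions, proves reverse H\"older inequalities for limit measures, and analyzes their atoms and the mass at infinity.

In the isotropic case, Dietze and Nam \cite{DN} gave a short proof without limit measures. They take the Sobolev inequality as known and exclude a zero limit by means of a concentration function, a localization formula for the energy and a family of partitions of unity. Another way to exclude a zero limit is to refine the Sobolev inequality, as Zhang \cite{Zha} does using Morrey and Besov spaces. In our proof this step requires no separate analysis: it is the contrapositive of Lemma \ref{lem:density}, the lemma that proves the Sobolev inequality.

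Several of the ideas we use are borrowed. The passage from a nonzero limit to a minimizer is Lieb's method \cite{LiebHLS,BL83}, which is applied to fractional seminorms in \cite{Zha,DN}. Detecting a nonzero limit through the measure of a superlevel set goes back to Lieb \cite{LiebEig}. Brezis and Lieb \cite{BL84} combine this with a dilation argument like the one giving \eqref{eq:sharp} below. The closest relatives of Lemma \ref{lem:density} that we know are Solimini's comparison of a function with its averages \cite{Sol} and the proof by partition of domain and range in \cite[Section 3]{Tin}. Both are local and isotropic, and both use a critical embedding as an input. Dyadic truncation is due to Maz'ya \cite{Maz}. The isotropic fractional Sobolev inequality has a proof by level sets, due to Savin and Valdinoci (see \cite[Section 6]{DPV}), and a proof by averaging, attributed to Brezis (see \cite{Pon}). For robust isotropic inequalities see \cite{BBM,KL}, and for embeddings of fully anisotropic Besov spaces see \cite{Per}.

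\begin{remark}\label{rem:tools}
Beyond basic integration theory, we use only two classical facts.
\begin{enumerate}
\item[(a)] \emph{The Kolmogorov--Riesz theorem} (see \cite{HH}). Suppose that, for every ball $B\subset\R^n$, the sequence $(f_k)$ is bounded in $L^1(B)$ and $\sup_k\|f_k(\cdot+h)-f_k\|_{L^1(B)}\to0$ as $h\to0$. Then a subsequence converges in $L^1_{\mathrm{loc}}(\R^n)$.
\item[(b)] \emph{The Brezis--Lieb lemma} \cite{BL83}. Let $\mu$ be a measure and $1\le p<\infty$. If $(f_k)$ is bounded in $L^p(\mu)$ and $f_k\to f$ a.e., then $\int|f_k|^p\dd\mu-\int|f_k-f|^p\dd\mu\to\int|f|^p\dd\mu$.
\end{enumerate}
\end{remark}

Section \ref{sec:sob} contains the lemma on superlevel sets, the proof of Theorem \ref{thm:sobolev} and a local compactness statement. Section \ref{sec:min} treats minimizing sequences and ends with the proofs of Theorem \ref{thm:existence} and Corollary \ref{cor:equation}.

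\section{Sobolev inequality and local compactness}\label{sec:sob}

Fix $0<s_0\le\min_is_i$ and put $K=4n/s_0$. Assumption \ref{ass} and the definition of $\ps$ say that
\begin{equation}\label{eq:sigma}
\sigma:=\sum_{i=1}^n\frac1{s_ip_i}>1\qquad\text{and}\qquad \ps(\sigma-1)=\sum_{i=1}^n\frac1{s_i}.
\end{equation}
The last sum exceeds $\sigma$, so $\ps>1$.

We start with a standard estimate for translations. We include a proof because Theorem \ref{thm:sobolev} requires control of the constant.

\begin{lemma}\label{lem:translation}
For $u\in\Dsp$, $h\in\R$ and $i=1,\dots,n$,
\[
\|\Delta^i_hu\|_{p_i}\le\frac4{s_0}\,|h|^{s_i}[u]_i.
\]
\end{lemma}

\begin{proof}
Write $s=s_i$ and $p=p_i$. The function $\omega(h)=\|\Delta^i_hu\|_p$ is even and subadditive. Let $h>0$. Averaging $\omega(h)^p\le2^{p-1}(\omega(\tau)^p+\omega(h-\tau)^p)$ over $\tau\in I(h):=(h/3,2h/3)$ gives
\[
\omega(h)^p\le2^p\,\frac3h\int_{I(h)}\omega(\tau)^p\dd\tau\le2^{p+1}h^{sp}\int_{I(h)}\frac{\omega(\tau)^p}{\tau^{1+sp}}\dd\tau.
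\]
We apply this to $2^{-j}h$ and use $\omega(h)\le2^j\omega(2^{-j}h)$ to get
\[
2^{-jp(1-s)}\omega(h)^p\le2^{p+1}h^{sp}\int_{I(2^{-j}h)}\frac{\omega(\tau)^p}{\tau^{1+sp}}\dd\tau,\qquad j=0,1,2,\dots
\]
The intervals $I(2^{-j}h)$ are disjoint, and $\sum_{j\ge0}2^{-ja}\ge1/a$ for $a>0$. Summation over $j$ therefore yields $\omega(h)^p\le2^p(p/s)\,h^{sp}[u]_i^p$. Finally, $(p/s)^{1/p}\le2/s_0$.
\end{proof}

To a size parameter $\lambda>0$ and a level $t>0$ we attach the rectangle
\begin{equation}\label{eq:Q}
Q_{\lambda,t}=\prod_{i=1}^n(0,r_i),\qquad\text{where}\quad r_i^{s_ip_i}=\lambda\,t^{p_i-\ps}.
\end{equation}
By \eqref{eq:sigma}, its volume is
\begin{equation}\label{eq:volume}
|Q_{\lambda,t}|=\lambda^\sigma t^{-\ps}.
\end{equation}
The next lemma is the main step of the paper.

\begin{lemma}\label{lem:density}
Let $u\in\Dsp$ and $\lambda>0$. If
\begin{equation}\label{eq:sparse}
\big|\{|u|>t\}\cap(y+Q_{\lambda,t})\big|\le\tfrac12|Q_{\lambda,t}|\qquad\text{for all }t>0\text{ and }y\in\R^n,
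\end{equation}
then
\begin{equation}\label{eq:key}
\|u\|_{\ps}^{\ps}\le2\cdot4^{\ps}\lambda\sum_{i=1}^n\big(K[u]_i\big)^{p_i}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and let $u_t=\min\{(|u|-t)_+,t\}$, which belongs to $\Dsp$. For $h\in Q_{\lambda,t}$ consider
\[
A_h=\{x\in\R^n:|u(x)|>2t,\ |u(x+h)|\le t\}.
\]
If $x\in A_h$, then $u_t(x)=t$ and $u_t(x+h)=0$. So if we move from $x$ to $x+h$ one coordinate at a time, $u_t$ changes by at least $t/n$ in some step. That is, for some $i$,
\[
\big|\Delta^i_{h_i}u_t(x+h_1e_1+\dots+h_{i-1}e_{i-1})\big|\ge t/n.
\]
Chebyshev's inequality, Lemma \ref{lem:translation} and \eqref{eq:Q} now give
\[
|A_h|\le\sum_{i=1}^n\Big(\frac nt\Big)^{p_i}\|\Delta^i_{h_i}u_t\|_{p_i}^{p_i}
\le\sum_{i=1}^n\frac{r_i^{s_ip_i}}{t^{p_i}}\big(K[u_t]_i\big)^{p_i}
=\lambda t^{-\ps}\sum_{i=1}^n\big(K[u_t]_i\big)^{p_i}.
\]
By \eqref{eq:sparse}, every point of $\{|u|>2t\}$ lies in $A_h$ for at least half of all $h\in Q_{\lambda,t}$. Hence, by Fubini's theorem,
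\begin{equation}\label{eq:level}
\frac12\,|\{|u|>2t\}|\le\frac1{|Q_{\lambda,t}|}\int_{Q_{\lambda,t}}|A_h|\dd h\le\lambda t^{-\ps}\sum_{i=1}^n\big(K[u_t]_i\big)^{p_i}.
\end{equation}

Now let $t$ run through $\{2^j:j\in\Z\}$. The number $|u_t(x)-u_t(y)|$ is the length of the part of $(t,2t)$ lying between $|u(x)|$ and $|u(y)|$. Thus $\sum_t|u_t(x)-u_t(y)|\le|u(x)-u(y)|$, and since $p_i\ge1$, it follows that $\sum_t[u_t]_i^{p_i}\le[u]_i^{p_i}$. Together with \eqref{eq:level}, this gives
\[
\|u\|_{\ps}^{\ps}\le\sum_t(4t)^{\ps}|\{2t<|u|\le4t\}|\le2\cdot4^{\ps}\lambda\sum_{i=1}^n\big(K[u]_i\big)^{p_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
By homogeneity we may assume $\|u\|_{\ps}=1$. Chebyshev's inequality and \eqref{eq:volume} give $|\{|u|>t\}|\le t^{-\ps}\le\frac12|Q_{2,t}|$. So \eqref{eq:sparse} holds with $\lambda=2$, and therefore
\[
1\le4^{\ps+1}\sum_{i=1}^n\big(K[u]_i\big)^{p_i}.
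\]
If $K[u]_i\le1$ for all $i$, we drop the exponents $p_i$ and obtain the claim $1\le4^{\ps+1}K\|u\|_{\Dsp}$. Otherwise the claim is obvious.
\end{proof}

\begin{lemma}\label{lem:local}
Every bounded sequence $(v_k)$ in $\Dsp$ has a subsequence that converges in $L^1_{\mathrm{loc}}(\R^n)$ and a.e.\ to some $v\in\Dsp$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:sobolev}, the sequence is bounded in $L^{\ps}(\R^n)$, hence in $L^1(B)$ for every ball $B$. Changing one coordinate at a time and using H\"older's inequality and Lemma \ref{lem:translation}, we find
\[
\|v_k(\cdot+h)-v_k\|_{L^1(B)}\le\frac4{s_0}\sum_{i=1}^n|B|^{1-1/p_i}|h_i|^{s_i}[v_k]_i,\qquad h\in\R^n.
\]
By the Kolmogorov--Riesz theorem, a subsequence converges in $L^1_{\mathrm{loc}}(\R^n)$, and a further subsequence converges a.e. The limit lies in $\Dsp$ by Fatou's lemma.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:min}

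The infimum $S$ in \eqref{eq:S} is finite because $C_c^\infty(\R^n)\subset\Dsp$, and it is positive by Theorem \ref{thm:sobolev}. For $\lambda,t>0$ and $y\in\R^n$, with $r_i$ as in \eqref{eq:Q}, define
\[
T_{\lambda,t,y}u(x)=t^{-1}u(y_1+r_1x_1,\dots,y_n+r_nx_n).
\]

\begin{lemma}\label{lem:scaling}
Let $\theta=1-1/\sigma\in(0,1)$. For every $u\in\Dsp$,
\begin{equation}\label{eq:scaling}
\|T_{\lambda,t,y}u\|_{\ps}^{\ps}=\lambda^{-\sigma}\|u\|_{\ps}^{\ps},\qquad E(T_{\lambda,t,y}u)=\lambda^{-\sigma\theta}E(u),
\end{equation}
and
\begin{equation}\label{eq:sharp}
E(u)\ge S\,\|u\|_{\ps}^{\ps\theta}.
\end{equation}
\end{lemma}

\begin{proof}
By a change of variables, $T_{\lambda,t,y}$ multiplies $\|u\|_{\ps}^{\ps}$ by $t^{-\ps}/|Q_{\lambda,t}|=\lambda^{-\sigma}$, and it multiplies $[u]_i^{p_i}$ by $t^{-p_i}r_i^{s_ip_i}/|Q_{\lambda,t}|=\lambda^{1-\sigma}$. This is \eqref{eq:scaling}. If $u\neq0$, choose $\lambda^\sigma=\|u\|_{\ps}^{\ps}$. Then $T_{\lambda,1,0}u$ is admissible in \eqref{eq:S}, which gives \eqref{eq:sharp}.
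\end{proof}

In particular, the maps $T_{1,t,y}$ preserve both the energy and the constraint. We show that they account for all loss of compactness.

\begin{theorem}\label{thm:compact}
Let $u_k\in\Dsp$ satisfy $\|u_k\|_{\ps}=1$ and $E(u_k)\to S$. Then there are $t_k>0$ and $y_k\in\R^n$ such that a subsequence of $v_k=T_{1,t_k,y_k}u_k$ converges in $\Dsp$ to a minimizer of \eqref{eq:S}.
\end{theorem}

The proof occupies the next two subsections.

\subsection{A nonzero limit}

The seminorms $[u_k]_i$ are bounded, so we can fix $\lambda>0$ so small that \eqref{eq:key} is false for every $u_k$. By Lemma \ref{lem:density}, there are $t_k>0$ and $y_k\in\R^n$ such that $\{|u_k|>t_k\}$ fills more than half of $y_k+Q_{\lambda,t_k}$. The change of variables in $T_{1,t_k,y_k}$ maps $Q_{\lambda,1}$ onto this rectangle. Hence $v_k=T_{1,t_k,y_k}u_k$ satisfies
\[
\|v_k\|_{\ps}=1,\qquad E(v_k)\to S,\qquad\int_{Q_{\lambda,1}}|v_k|\dd x\ge\tfrac12|Q_{\lambda,1}|.
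\]
By Lemma \ref{lem:local}, along a subsequence $v_k\to v\in\Dsp$ in $L^1_{\mathrm{loc}}(\R^n)$ and a.e. The last inequality passes to the limit, so $v\ne0$. By Fatou's lemma, $a:=\|v\|_{\ps}^{\ps}\in(0,1]$.

\subsection{Splitting of the energy}

For each $i$ we have $\Delta^i_hv_k(x)\to\Delta^i_hv(x)$ for a.e.\ $(x,h)\in\R^n\times\R$. We apply the Brezis--Lieb lemma to $v_k$ in $L^{\ps}(\R^n)$, and to $\Delta^i_hv_k(x)$ in $L^{p_i}(|h|^{-1-s_ip_i}\dd x\dd h)$. This gives
\[
\|v_k-v\|_{\ps}^{\ps}\to1-a\qquad\text{and}\qquad E(v_k-v)\to S-E(v).
\]
Using \eqref{eq:sharp} for $v$ and for $v_k-v$, we obtain
\begin{equation}\label{eq:split}
S=E(v)+\lim_{k\to\infty}E(v_k-v)\ge S\big(a^\theta+(1-a)^\theta\big).
\end{equation}
Since $S>0$ and $a^\theta+(1-a)^\theta>1$ for $0<a<1$, we must have $a=1$. Thus $v$ is admissible and $E(v)\ge S$. The equality in \eqref{eq:split} then forces $E(v)=S$ and $E(v_k-v)\to0$. This proves Theorem \ref{thm:compact}. \qed

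\subsection{Proofs of the existence results}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Theorem \ref{thm:compact} provides a minimizer $v$. Since $E(|v|)\le E(v)$, the function $|v|$ is a minimizer too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equation}]
Testing \eqref{eq:operator} with $\varphi$ and symmetrizing gives the form
\[
\mathcal E(u,\varphi)=\sum_{i=1}^n\frac{s_i(1-s_i)}2\int_{\R^n}\int_{\R}\frac{|\Delta^i_hu|^{p_i-2}\,\Delta^i_hu\,\Delta^i_h\varphi}{|h|^{1+s_ip_i}}\dd h\dd x
=\frac12\,\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}E(u+\varepsilon\varphi).
\]
A weak solution of \eqref{eq:critical} is a function $u\in\Dsp$ such that $\mathcal E(u,\varphi)=\int_{\R^n}|u|^{\ps-2}u\varphi\dd x$ for all $\varphi\in\Dsp$.

Let $v\ge0$ be a minimizer and put $u=T_{\lambda,1,0}v$. By \eqref{eq:scaling}, we have $\|u\|_{\ps}^{\ps}=\lambda^{-\sigma}$, and $u$ gives equality in \eqref{eq:sharp}. So $E(u+\varepsilon\varphi)-S\|u+\varepsilon\varphi\|_{\ps}^{\ps\theta}$ is smallest at $\varepsilon=0$. Differentiating there and using $(\lambda^{-\sigma})^{\theta-1}=\lambda$, we get
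\[
2\,\mathcal E(u,\varphi)=S\theta\ps\lambda\int_{\R^n}u^{\ps-1}\varphi\dd x.
\]
It remains to take $\lambda=2/(S\theta\ps)$.
\end{proof}

\end{document}
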